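# Killing tensors of arbitrary rank and the conserved quantities of Quantum Dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** All constants of the motion polynomial in the momenta are determined for the relative motion in a two-electron Quantum Dot. The harmonic trap, the direction of the uniform magnetic field and the rank are arbitrary. With axial symmetry the known conserved quantities generate all the others; without it only the energy survives. Algebraic integrals yield nothing further, and the same classification holds for differential operators commuting with the quantum Hamiltonian.

## I. Introduction

A constant of the motion polynomial in the momenta has a *Killing tensor* as its top coefficient, and its lower coefficients obey a chain of generalized Killing equations [1]. Solving the chain produces conserved quantities one rank at a time, but does not tell us when the search is over.

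Cariglia et al. [2] carried this out up to rank four for an axially symmetric Quantum Dot. They obtained the quadratic and quartic constants [3–6] which exist when the effective frequency ratio $\tau$ is $1$, $2$ or $1/2$. They left open whether there are further constants, of higher rank or non-polynomial.

Here we give the complete list at every rank, without assuming axial symmetry. Let the trap be $\frac12x\cdot K_0x$ and put $b=eB/2$. In the symmetric gauge the relative Hamiltonian is

$$H=H_0-\frac ar,\qquad H_0=\tfrac12p^2-b\cdot L+\tfrac12x\cdot Kx,\tag{1.1}$$

where $x=(x_1,x_2,z)$, $L=x\times p$ and $x\cdot Kx=x\cdot K_0x+|b\times x|^2$. We assume only that $a\ne0$ and that the real symmetric matrix $K$ is non-zero.

Call the system *axial* if $K=\mathrm{diag}(\kappa,\kappa,\sigma)$ and $b=(0,0,\omega_L)$ in suitable axes. Then $\tau^2=\sigma/\kappa$. Writing $\rho=(x_1,x_2)$ and $p_\perp=(p_1,p_2)$, set

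$$Q_1=zp_\perp^2-p_z\,\rho\cdot p_\perp-\kappa\rho^2z-\frac{az}r,\tag{1.2}$$

$$Q_2=N_1^2+N_2^2+L_z^2(p_z^2+\sigma z^2),\qquad N_j=x_j\Big(p_z^2-\sigma z^2-\frac ar\Big)-zp_zp_j.\tag{1.3}$$

Define the *generators* $F_1=H,\dots,F_n$ by the following table.

| System | Generators |
|---|---|
| not axial | $H$ |
| axial, $\sigma\notin\{\kappa,4\kappa,\kappa/4\}$ | $H,\ L_z$ |
| axial, $\tau=2$ | $H,\ L_z,\ Q_1$ |
| axial, $\tau=1/2$ | $H,\ L_z,\ Q_2$ |
| axial, $\tau=1$, $b\ne0$ | $H,\ L_z,\ L^2$ |
| axial, $\tau=1$, $b=0$ | $H,\ L_1,\ L_2,\ L_z$ |

Our main result has three parts. Let $\Omega$ be any connected open subset of $\mathbb R^3\setminus\{0\}$.

**(A)** *Every constant of the motion polynomial in $p$, with smooth coefficients on $\Omega$, is a polynomial in the generators.*

**(B)** *Every constant of the motion algebraic in $(x,p)$ is an algebraic function of the generators.*

**(C)** *The generators have quantum counterparts. These generate the algebra of all differential operators with smooth coefficients on $\Omega$ which commute with $\hat H$.*

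The three special ratios are known from Painlevé analysis [7]. Non-integrability theorems exist for the Zeeman problem [8], for the axial generalized van der Waals problem [9], and for the planar Hill problem and its generalizations [10–12]. These theorems allow wider classes of functions than ours, typically meromorphic ones, but concern complete integrability of axial systems or planar motion. To our knowledge they neither list the integrals of the spatial problem nor cover tilted fields. Quantum integrals for related systems are constructed in [13].

Sec. II reduces the problem, for all ranks at once, to a linear equation along a single complex orbit of $H_0$. Sec. III solves that equation, and Sec. IV deduces (A)–(C). Expanding an integral into homogeneous terms goes back to Bruns [14], and the step leading to (B) is a form of Ziglin's lemma [15]. Obstructions along complex unperturbed orbits are also used in [16].

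## II. Canonical approach at arbitrary rank

Put $D=\{\,\cdot\,,H_0\}$. Conservation of $Q$ means

$$DQ=\frac a{r^3}\,x\cdot\partial_pQ.\tag{2.1}$$

### The coefficients

Let $\mathcal R=\mathbb C[x,r,r^{-1},\log r]$. We first show that *every $Q$ as in (A) belongs to $\mathcal R[p]$.*

A function $u$ on $\Omega$ whose first derivatives lie in $\mathcal R$ lies itself in $\mathcal R$. Indeed, $du$ extends to a closed form on the simply connected space $\mathbb R^3\setminus\{0\}$, so $u$ extends too. On the unit sphere the spherical Laplacian of $u$ is a polynomial, so $u$ is there a finite sum of spherical harmonics. Radial integration of terms $r^k\log^jr$ then gives $u\in\mathcal R$.

Write $Q=\sum C_k$, with $C_k$ homogeneous of degree $k$ in $p$. Equation (2.1) expresses $(p\cdot\partial_x)C_k$ through $C_{k+1}$ and $C_{k+2}$. By descending induction we may therefore assume that $\Gamma=(p\cdot\partial_x)C_k\in\mathcal R[p]$.

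For a constant vector $c$, put $u_j=(c\cdot\partial_x)^{k+1-j}(c\cdot\partial_p)^jC_k$. Commuting the derivatives gives

$$(c\cdot\partial_x)^{k+1-j}(c\cdot\partial_p)^j\,\Gamma=(p\cdot\partial_x)u_j+j\,u_{j-1},\qquad 1\le j\le k+1.$$

Since $u_{k+1}=0$, we find successively that $u_k,\dots,u_0\in\mathcal R[p]$. As $c$ is arbitrary, all $x$-derivatives of $C_k$ of order $k+1$ lie in $\mathcal R[p]$. Hence so does $C_k$.

### The leading term

Let $Q\neq0$ be a conserved element either of $\mathcal R[p]$ or of the field $\mathcal F=\mathbb C(x,p,r)$. Give $x,p,r$ degree one and $\log r$ degree zero. Expand $Q$ in descending homogeneous terms, $Q=P+Q_{(d-1)}+\cdots$, where the *leading term* $P$ has degree $d$. The operator $D$ preserves degrees, so

$$DP=0,\qquad DQ_{(d-3)}=\frac a{r^3}\,x\cdot\partial_pP.\tag{2.2}$$

The substitution $r\to-r$, with $x,p,\log r$ fixed, commutes with $D$. It splits functions into even and odd parts.

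The polynomial $f=x\cdot x$ is irreducible and does not divide $Df=2x\cdot p$. Any non-zero even or odd $u\in\mathcal F$ can be written $r^jw$, where $w\in\mathbb C(x,p)$ has neither a zero nor a pole along $f=0$. Call $j$ the order of $u$. Then

$$Du=r^{j-2}\,(j\,w\,x\cdot p+f\,Dw).\tag{2.3}$$

Thus $Du$ has order exactly $j-2$ if $j\ne0$, and has no pole along $f=0$ if $j=0$. Two facts follow: a non-zero solution of $Du=0$ in $\mathcal F$ is even and of order zero, and $Du$ never has order $-2$.

Suppose $P=\sum_{j\le l}P_j\log^jr$ with $l\ge1$ and $P_l\neq0$. Then $DP_l=0$, so $DP_{l-1}=-lP_l\,x\cdot p/r^2$ has order $-2$, which is impossible. Therefore *$P$ is rational in $(x,p)$, and is a polynomial if $Q\in\mathcal R[p]$.*

The right side of the second equation in (2.2) is now odd and free of logarithms. The odd part of $Q_{(d-3)}$ has no logarithm either, since its top coefficient in $\log r$ would be an odd solution of $Du=0$. Write this odd part as $aG/r$, with $G\in\mathbb C(x,p)$. Then (2.2) becomes

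$$DP=0,\qquad\{f,P\}=2f\,DG-G\,Df.\tag{2.4}$$

We call a rational function $P$ *admissible* if (2.4) holds for some rational $G$. All leading terms of conserved quantities are admissible. For $P=H_0$ one may take $G=-1$.

### Reduction to one orbit

Let $\phi_t$ be the linear flow of $H_0$ on $\mathbb C^6$, with complex time. An *exponential polynomial* is a finite sum of terms $c\,t^ke^{\mu t}$.

Let $W$ be an irreducible polynomial which does not divide $DW$. Then $D$ raises the order of any pole along $W=0$, so an admissible $P$ has no pole there. Nor has $G$, by (2.4); for $W=f$ use (2.3) with $u=G/r$.

Every irreducible factor $W$ of the denominator of $G$ therefore divides $DW$. By degree, $DW$ is a constant multiple of $W$, so along orbits the denominator is multiplied by a fixed exponential. It follows that the functions $t\mapsto G(\phi_tm)$ lie in a finite-dimensional space of exponential polynomials independent of $m$.

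For $m,\xi\in\mathbb C^6$ put $f_m(t)=f(\phi_tm)$, and let $\delta_\xi f_m$ be its derivative with respect to $m$ in the direction $\xi$. Define $\mathcal S_m$ as the space of pairs $(\xi,g)$, with $g$ an exponential polynomial, such that

$$\delta_\xi f_m=2f_m\dot g-g\dot f_m,\qquad dH_0(\xi)=0,\qquad g(0)=0.\tag{2.5}$$

*If there are $l$ functionally independent admissible functions, $H_0$ among them, then*

$$\dim\mathcal S_m\ge l-1\quad\text{for every }m\in\mathbb C^6.\tag{2.6}$$

To see this, let $X_P=\{\,\cdot\,,P\}$. The flow $\phi_t$ is canonical and preserves $P$, so (2.4) shows that

$$\xi=X_P(m)+G(m)X_{H_0}(m),\qquad g(t)=G(\phi_tm)-G(m)$$

solves (2.5). At generic $m$ we obtain $l-1$ independent solutions, with $g$ in a fixed finite-dimensional space $V$. On $\mathbb C^6\times V$, the Taylor coefficients of (2.5) are linear equations depending polynomially on $m$. Their rank can only drop at special points. This proves (2.6).

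We are thus free to choose the most convenient complex orbit. We shall use repeatedly that $2f_m\dot g=g\dot f_m$, with $f_m\not\equiv0$, implies $g^2=\mathrm{const}\cdot f_m$. In particular, *this homogeneous equation forces $g=0$ whenever $f_m$ has a simple zero.*

## III. Application to Quantum Dots

### The generators

We first check that (1.2) and (1.3) are conserved. Both commute with $L_z$, so we may set $\omega_L=0$. Put $R=\rho\cdot p_\perp$, $S=zp_z$ and $U=r^{-3}$.

The Runge-Lenz component $Q_1+\kappa\rho^2z$ has time derivative $(\sigma-2\kappa)zR+\kappa\rho^2p_z$. For $\sigma=4\kappa$ this is the derivative of $\kappa\rho^2z$, so $\dot Q_1=0$.

For $\kappa=4\sigma$ the equations of motion give

$$\dot N_1=aUx_2L_z,\qquad\dot N_2=-aUx_1L_z,\qquad\frac d{dt}(p_z^2+\sigma z^2)=-2aUS.\tag{3.1}$$

Since $x_2N_1-x_1N_2=SL_z$, we get $\dot Q_2=0$.

In the rest of this section we find, for each row of the table, a point $m$ with

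$$\dim\mathcal S_m\le n-1.\tag{3.2}$$

### Orbits with a fourfold zero

Let $O(t)=\exp(t\,b\times)$. Along an orbit of $H_0$, the vector $y=O(t)x$ obeys

$$\ddot y=-K(t)y,\qquad K(t)=O(t)KO(-t),\qquad\dot y(0)=p.$$

Since $f_m=y\cdot y$,

$$\dot f_m=2y\cdot\dot y,\qquad\ddot f_m=2\dot y^2-2y\cdot K(t)y,\qquad f_m^{(3)}=-8y\cdot K(t)\dot y-2y\cdot\dot K(t)y.\tag{3.3}$$

Consider the cone

$$Z=\{f=Df=D^2f=D^3f=0,\ \ x\cdot Kx\ne0\}\subset\mathbb C^6.$$

On $Z$ we have $x^2=x\cdot p=0$ and $p^2=x\cdot Kx\ne0$. The $p$-gradients of $Df,D^2f,D^3f$ are $2x,4p,-8Kx$. They are independent, as one sees by taking scalar products with $x$ and then with $p$. Moreover $df\neq0$ involves only $dx$. The four differentials are therefore independent, and $Z$ is a smooth surface.

For $m\in Z$ write $f_m=c_4t^4+c_5t^5+\cdots$. If $(\xi,g)\in\mathcal S_m$, then

$$\delta_\xi f_m=-2\dot g(0)c_4t^4-3\dot g(0)c_5t^5+O(t^6).\tag{3.4}$$

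Hence *$\xi$ is tangent to $Z$.* Where $c_4\ne0$, it also annihilates the scale-invariant function

$$J=H_0\,c_5^2/c_4^3.$$

If $dJ$ is non-zero on $T_mZ$, then $\xi$ must be radial. If also $H_0(m)\ne0$, then $dH_0(\xi)=0$ gives $\xi=0$. We have obtained the criterion

$$c_4H_0\ne0,\quad dJ|_{T_mZ}\ne0,\quad f_m\text{ has a simple zero}\quad\Longrightarrow\quad\mathcal S_m=0.\tag{3.5}$$

### Systems without axial symmetry

• Let first $b\ne0$. We choose a complex vector $\eta_0$ with

$$\eta_0^2=\eta_0\cdot K\eta_0=0,\qquad b\cdot\eta_0=i.$$

If $K$ has distinct eigenvalues $\kappa_j$, the two conics meet transversally at the four points

$$\big(\sqrt{\kappa_2-\kappa_3}:\pm\sqrt{\kappa_3-\kappa_1}:\pm\sqrt{\kappa_1-\kappa_2}\big).$$

These span $\mathbb C^3$, so one of them is not orthogonal to $b$. In this case put $\nu=1$.

Otherwise $K=\mathrm{diag}(\kappa,\kappa,\sigma)$ with $\sigma\ne\kappa$ and $b_1+ib_2\ne0$. We then take $\eta_0\propto(1,i,0)$ and put $\nu=2$.

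Let $\eta(s)=O(-s)\eta_0$ and $k(s)=\eta\cdot K\eta$. Then

$$\eta^2=\eta\cdot\eta'=0,\qquad\eta'^2=1,\qquad\eta(s)\cdot K(t)\eta(s)=k(s+t).$$

In particular $s$ is a local coordinate on the null conic. It follows that $k=\gamma s^\nu(1+O(s))$ with $\gamma\ne0$; for $\nu=2$ note that $k=(\sigma-\kappa)\eta_z^2$.

For small $s>0$, equation (3.3) shows that the point $m(s)$ given by

$$x=\eta,\qquad p=\alpha\eta+\beta\eta',\qquad\beta^2=k,\qquad\alpha=-\frac{(1+2\beta)k'}{4k}\tag{3.6}$$

lies in $Z$. Its energy is $H_0=\beta+\beta^2$, and $s\alpha\to-\nu/4$ as $s\to0$.

Put $t=sT$ and $y=(1+s\alpha T)\eta+w(T)$. Then

$$w(0)=0,\qquad w_T(0)=s\beta\eta',\qquad w_{TT}=-s^2K(sT)y.$$

So $w$ and $w_T$ are $O(s^{1+\nu/2})$, uniformly for bounded complex $T$. By (3.3),

$$\partial_T^3f_m=-s^2\big[8\,y\cdot K(sT)y_T+2s\,y\cdot\dot K(sT)y\big].$$

The terms containing $w$ contribute $o(s^\nu)$ to the bracket. For $\nu=1$ this is immediate. For $\nu=2$ only $\eta\cdot K(sT)w$ and $\eta\cdot K(sT)w_T$ need attention. Here $K(sT)\eta=\kappa\eta+O(s)$, while $\eta\cdot w$ has zero initial data and second derivative $O(s^4)$. Both terms are therefore $O(s^3)$.

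Consequently,

$$\frac{\partial_T^3f_m}{\gamma s^{\nu+2}}\longrightarrow2\nu\Big(1+\frac\nu4\Big)\,T\Big(1-\frac{\nu T}4\Big)(1+T)^{\nu-1}.$$

Integrating three times, we obtain locally uniformly

$$\frac{f_m(sT)}{\gamma s^{\nu+2}}\longrightarrow\begin{cases}\frac1{96}T^4(10-T),&\nu=1,\\[4pt]\frac1{40}T^4(10+2T-T^2),&\nu=2.\end{cases}\tag{3.7}$$

Both limits have a simple zero. By Hurwitz's theorem, so does $f_m$ for small $s$.

Moreover $c_4$, $c_5$ and $H_0$ are asymptotic to non-zero multiples of $s^{\nu-2}$, $s^{\nu-3}$ and $s^{\nu/2}$. Thus $J$ grows like $s^{-\nu/2}$, and $dJ/ds\ne0$ for some arbitrarily small $s$. Criterion (3.5) gives $\mathcal S_m=0$.

• Let now $b=0$, so that $K=\mathrm{diag}(\kappa_1,\kappa_2,\kappa_3)$ with distinct entries. Put

$$\theta=\operatorname{tr}K,\qquad\Delta_j=\prod_{l\ne j}(\kappa_j-\kappa_l),\qquad\chi(w)=\prod_j(\kappa_j-w).$$

Define a curve $m(w)$ by

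$$x_j^2=\frac{\kappa_j-w}{\Delta_j},\qquad p_j=\frac{\sqrt\chi\;x_j}{\kappa_j-w},\qquad j=1,2,3.\tag{3.8}$$

The sums $\sum_j\kappa_j^l/\Delta_j$ equal $0,0,1,\theta$ for $l=0,1,2,3$, and $\sum_j[(\kappa_j-w)\Delta_j]^{-1}=1/\chi$. Hence $x^2=x\cdot p=x\cdot Kp=0$ and $p^2=x\cdot Kx=1$. The curve lies in $Z$, with $H_0=1$.

Differentiating (3.3) further gives

$$c_4=\tfrac13(x\cdot K^2x-p\cdot Kp)=\tfrac13(\theta-2w),\qquad c_5=\tfrac4{15}\,x\cdot K^2p=\tfrac4{15}\sqrt\chi,$$

$$c_6=\tfrac2{45}(p\cdot K^2p-x\cdot K^3x).$$

Thus $J=\frac{48}{25}\chi(w)/(\theta-2w)^3$. This is not constant, because $\chi$ has distinct roots.

It remains to find a simple zero. Take $w=\theta/2-\epsilon$, with $\epsilon$ small and non-zero. If $\chi(\theta/2)\ne0$, the fivefold zero present at $\epsilon=0$ splits into a fourfold and a simple one.

Otherwise we may assume $\kappa_1=\kappa_2+\kappa_3$, and then $\mu=\Delta_1=\kappa_2\kappa_3\ne0$. As $\epsilon\to0$,

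$$x_1,p_2,p_3\to0,\qquad p_1^2\to1,\qquad x_2^2,\ -x_3^2\to(\kappa_2-\kappa_3)^{-1}.$$

So $c_6\to2\mu/45$, while $\chi=\mu\epsilon+O(\epsilon^2)$. With $t=T\sqrt\chi/\mu$ we find

$$\frac{f_m(t)}{\epsilon\,t^4}\longrightarrow\frac2{45}(15+6T+T^2).$$

The limit has simple zeros, and (3.5) again gives $\mathcal S_m=0$.

### Axial systems

• Suppose $\sigma\ne0$ and $\sigma\ne\kappa$. The point

$$x=(i,0,1),\qquad p=(0,\beta,0),\qquad\beta^2=\sigma-\kappa$$

lies in $Z$. We choose the sign of $\beta$ so that $H_0=\beta^2-i\omega_L\beta\ne0$. With $s_\lambda(t)=\sin(\sqrt\lambda\,t)/\sqrt\lambda$ and $s_0=t$, one has

$$f_m=\sigma\,(s_\kappa^2-s_\sigma^2)=\tfrac13\sigma(\sigma-\kappa)t^4+\cdots.\tag{3.9}$$

The plane $T_mZ$ is spanned by the radial vector and the infinitesimal rotation about the axis. Since $dH_0(\xi)=0$, the vector $\xi$ is a multiple of the latter, and $\delta_\xi f_m=0$. Therefore $\dim\mathcal S_m\le2$, and $\dim\mathcal S_m\le1$ if (3.9) has a simple zero.

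Suppose it has none. At a multiple zero, $s_\kappa^2=s_\sigma^2$ and $s_\kappa\dot s_\kappa=s_\sigma\dot s_\sigma$. Squaring the second relation and using $\dot s_\lambda^2=1-\lambda s_\lambda^2$ gives $s_\kappa=s_\sigma=0$.

The common zeros of $s_\kappa$ and $s_\sigma$ form a cyclic or trivial group, so they are the zeros of some $s_\lambda$. They are periods of $f_m$, and so all have multiplicity four. As $f_m$ is even and of exponential type, Hadamard's factorization theorem gives $f_m=\mathrm{const}\cdot s_\lambda^4$.

Here $\lambda\ne0$, since (3.9) is not a polynomial. Comparing frequencies with the identity

$$\lambda s_\lambda^4=s_\lambda^2-s_{4\lambda}^2$$

yields $\{\kappa,\sigma\}=\{\lambda,4\lambda\}$, that is, $\tau=2$ or $\tau=1/2$. This proves (3.2) in the present case.

• Suppose finally that $\kappa=\omega^2\ne0$ and $\sigma\in\{0,\kappa\}$. Then

$$f_m=A_+e^{2i\omega t}+q(t)+A_-e^{-2i\omega t},$$

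with $q$ a polynomial, and $\delta_\xi f_m$ has the same form. Choose $m$ generic, near a point where $f=0\ne Df$. Then $A_+A_-\ne0$ and $f_m$ has a simple zero.

The part of $g$ with frequencies outside $2\omega\mathbb Z$ solves the homogeneous equation and vanishes. So $g=\sum g_j(t)e^{2ij\omega t}$, with polynomial $g_j$.

If the largest $j$ present were positive, the top frequency in (2.5) would give $\dot g_j+i(2j-1)\omega g_j=0$. This is impossible for a non-zero polynomial. Negative $j$ are excluded in the same way. The coefficient of $e^{2i\omega t}$ now shows that $\dot g-i\omega g$ is constant. Hence the polynomial $g$ is constant, and so $g=0$ and $\delta_\xi f_m=0$.

For $\sigma=0$, the vector $\xi$ then annihilates the five independent functions $p_z^2,\ zp_z,\ \rho^2,\ \rho\cdot p_\perp,\ p_\perp^2$. So $\dim\mathcal S_m\le1$.

For $\sigma=\kappa$, it annihilates $x^2,\ x\cdot p,\ p^2$, so $\dim\mathcal S_m\le3$. If $b\ne0$, then $dH_0(\xi)=0$ adds the independent condition $dL_z(\xi)=0$, and $\dim\mathcal S_m\le2$.

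This establishes (3.2) in all cases.

## IV. Algebraic structure

Let $\Phi=(F_1^0,\dots,F_n^0)$ be the leading terms of the generators, obtained by setting $a=0$. We show below that they are independent. By (2.6) and (3.2), every admissible $P$ is then functionally, and hence algebraically, dependent on $\Phi$. We need the stronger statement

$$P=\Psi(\Phi),\quad\text{with }\Psi\text{ rational, and polynomial if }P\text{ is}.\tag{4.1}$$

### The algebra of leading terms

It suffices to prove (4.1) for polynomial $P$. Indeed, multiplying $P$ by the top coefficient of its equation over $\mathbb C[\Phi]$ makes it integral over $\mathbb C[x,p]$, hence a polynomial.

Suppose that $\Phi:\mathbb C^6\to\mathbb C^n$ has a rational right inverse $\iota$. Then $\Phi$ is a submersion along the image of $\iota$, which proves independence. Near a point of that image $P$ is constant on the fibres of $\Phi$. So $P=(P\circ\iota)(\Phi)$ there, and hence everywhere.

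We now exhibit such inverses. In the axial cases we replace $H_0$ by $E=H_0+\omega_LL_z$.

• For the first two rows of the table take

$$x=i\ell\,(1,i,0),\qquad p=\big(h+\tfrac12,\ i(h-\tfrac12),\ 0\big).\tag{4.2}$$

For $\ell=0$ this gives $H_0=h$ in any system. In an axial system it gives $E=h$ and $L_z=\ell$. The inverse is polynomial, so $\Psi$ is too.

• For $\tau=2$ or $1/2$, let $\omega^2=\kappa$, $u=p_\perp+i\omega\rho$ and $v=p_\perp-i\omega\rho$. Fix $z=1$ and $p_z=i\tau\omega$. Then

$$2E=u\cdot v,\qquad2i\omega L_z=u_1v_2-u_2v_1,$$

and $F_3^0$ equals $v^2$ for $\tau=2$ and $-\sigma v^2$ for $\tau=1/2$. Take $v=(q+\frac12,\,i(q-\frac12))$, so that $v^2=2q$, and solve the two linear equations for $u$. The only denominator is $q$.

Hence $(F_3^0)^lP=\Psi_1(E,L_z,F_3^0)$ for some polynomial $\Psi_1$ and some $l\ge0$. Now $F_3^0$ vanishes on (4.2). If $l>0$, this gives $\Psi_1(h,\ell,0)=0$, and a factor $F_3^0$ cancels. We may therefore take $l=0$.

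• For $\tau=1$, use the three-vectors $u,v=p\pm i\omega x$. They satisfy $u\cdot v=2E$ and $u\times v=2i\omega L$. For a constant vector $c\neq0$, a right inverse of $(E,L)$ is

$$v=L\times c,\qquad u=\frac{2Ev+2i\omega\,v\times L}{v^2}.$$

Two choices of $c$ give the coprime denominators $L_1^2+L_2^2$ and $L_2^2+L_z^2$. So $P$ is a polynomial in $E$ and $L$. For $b\ne0$, the condition $DP=0$ makes it invariant under rotations about the axis. It is then a polynomial in $E$, $L_z$ and $L^2$.

This proves (4.1).

### Classical constants of the motion

Let $Q$ be as in (A), with leading term $P=\Psi(\Phi)$. The polynomial $\Psi$ is weighted homogeneous. Therefore $Q-\Psi(F_1,\dots,F_n)$ is conserved and has lower degree than $Q$. A non-zero conserved element of $\mathcal R[p]$ has a polynomial leading term, and hence non-negative degree. Repeated subtraction must therefore end at zero. This proves (A).

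For conserved $Q\in\mathcal F$, the same subtraction, now with rational $\Psi$, either ends at zero or lowers the degree indefinitely. It leaves $dQ\wedge dF_1\wedge\dots\wedge dF_n$ unchanged. A non-zero coefficient of this form would have a fixed degree, at most

$$\deg Q-1+\sum_j(\deg F_j-1).$$

The form must therefore vanish, and $Q$ is algebraic over $\mathbb C(F_1,\dots,F_n)$.

If $Q$ is any algebraic constant of the motion, differentiate its monic minimal equation over $\mathcal F$ along the flow. By minimality, all its coefficients are conserved. This proves (B).

### Quantum constants of the motion

Represent differential operators by their Weyl symbols, which are polynomial in $p$. Since $H_0$ is quadratic, the equation $[\hat Q,\hat H]=0$ differs from (2.1) only by terms proportional to

$$\hbar^{|\alpha|-1}\,\partial_p^\alpha Q\;\partial_x^\alpha(a/r),\qquad|\alpha|=3,5,\dots\tag{4.3}$$

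These terms lower the degree in $p$, so the proof that $Q\in\mathcal R[p]$ is unchanged. They lower the total degree by at least seven, so (2.2) is unchanged too.

Leading terms multiply under composition of operators. The proof of (A) therefore gives (C), provided each $F_j^0$ is the leading term of an operator commuting with $\hat H$. For generators at most quadratic in $p$ the terms (4.3) vanish, and Weyl ordering suffices. Only $Q_2$ remains.

We may again set $\omega_L=0$. Let $N_\pm=N_1\pm iN_2$, $R$ and $S$ now denote Weyl-ordered operators. Put $x_\pm=x_1\pm ix_2$, $p_\pm=p_1\pm ip_2$ and $M=\frac12(US+SU)$. The relations (3.1) concern symbols quadratic in $p$, so they carry over as

$$\dot N_+=-iaUx_+\big(L_z+\tfrac\hbar2\big),\qquad\dot N_-=ia\big(L_z+\tfrac\hbar2\big)Ux_-,\qquad\frac d{dt}(p_z^2+\sigma z^2)=-2aM.$$

Using $x_-p_+=R+i(L_z+\hbar)$ and $p_-x_+=R-i(L_z+\hbar)$, we get

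$$Ux_-N_+-N_-x_+U=[U,\rho^2p_z^2-RS]-2i(L_z+\hbar)M.$$

The commutator has symbol $-3i\hbar\,r^{-5}(\rho^2S-z^2R)$, and so equals $-i\hbar\big(M+\frac d{dt}(z^2U)\big)$. Hence

$$\frac d{dt}(N_-N_+)=a\big(L_z+\tfrac\hbar2\big)\Big[(2L_z+3\hbar)M+\hbar\frac d{dt}(z^2U)\Big].$$

It follows that

$$\hat Q_2=N_-N_++\Big(L_z+\frac\hbar2\Big)\Big[\Big(L_z+\frac{3\hbar}2\Big)(p_z^2+\sigma z^2)-\frac{a\hbar z^2}{r^3}\Big]\tag{4.4}$$

commutes with $\hat H$. Its leading term is that of $Q_2$, which completes the proof of (C).

## V. Conclusion

The question raised in [2] has a negative answer for polynomial and algebraic integrals. The dots with $\tau=2$ and $\tau=1/2$ are not superintegrable in either class, and the dot with $\tau=1$ is so only in zero field. If the system is not axial, nothing independent of the energy is conserved in these classes.

The result also identifies the Killing tensors which can be completed to constants of the motion. The highest-order parts in $p$ of $H$, $Q_1$ and $Q_2$ are $\frac12p^2$, $(p\times L)_z$ and $p_z^2L^2$. In each row of the table the highest-order parts of the generators are independent, so the tensors in question are exactly the homogeneous polynomials in them. The quartic tensor of [2] is $p_z^2L^2+L_z^2p^2$. Thus *four is the largest rank of an irreducible constant of the motion* in the whole family (1.1), and it occurs only for $\tau=1/2$.

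Positivity of $K$ was never used. The classification therefore also covers hydrogen in a uniform magnetic field and the spatial Hill problem, for which $K=\mathrm{diag}(-2,1,1)$ and $b=(0,0,1)$. Our argument does not address transcendental integrals, or integrals which exist on a single energy level only.

## References

1. J. W. van Holten, Phys. Rev. D **75**, 025027 (2007).
2. M. Cariglia, G. W. Gibbons, J.-W. van Holten, P. A. Horvathy, P. Kosiński and P.-M. Zhang, *Killing tensors and canonical geometry*, arXiv:1401.8195. See also the sequel, arXiv:1404.3422.
3. Y. Alhassid, E. A. Hinds and D. Meschede, Phys. Rev. Lett. **59**, 1545 (1987).
4. R. Blümel, C. Kappler, W. Quint and H. Walther, Phys. Rev. A **40**, 808 (1989), and erratum.
5. N. S. Simonović and R. G. Nazmitdinov, *Hidden symmetries of two-electron quantum dots in a magnetic field*, arXiv:cond-mat/0211631.
6. P.-M. Zhang, L.-P. Zou, P. A. Horvathy and G. W. Gibbons, *Separability and dynamical symmetry of Quantum Dots*, arXiv:1308.3035.
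7. K. Ganesan and M. Lakshmanan, Phys. Rev. A **42**, 3940 (1990).
8. M. Kummer and A. W. Sáenz, *Nonintegrability of the classical Zeeman Hamiltonian*, Commun. Math. Phys. **162** (1994).
9. F. Mondéjar and S. Ferrer, *On the nonintegrability of the generalized van der Waals Hamiltonian*, J. Math. Phys. **41** (2000).
10. J. J. Morales-Ruiz, C. Simó and S. Simon, *Algebraic proof of the non-integrability of Hill's problem*, Ergodic Theory Dynam. Systems **25** (2005).
11. T. Combot, A. J. Maciejewski and M. Przybylska, *Integrability of the generalised Hill problem*, Nonlinear Dyn. **107** (2022).
12. W. Szumiński and A. J. Maciejewski, *Integrability of non-homogeneous Hamiltonian systems with gyroscopic coupling*, arXiv:2603.20712.
13. M. W. Beims and J. A. C. Gallas, Phys. Rev. A **62**, 043410 (2000).
14. H. Bruns, *Über die Integrale des Vielkörper-Problems*, Acta Math. **11**, 25 (1887).
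15. S. L. Ziglin, Funct. Anal. Appl. **16**, 181 (1982).
16. K. Yagasaki, *Nonintegrability of nearly integrable dynamical systems near resonant periodic orbits*, arXiv:2106.04930.
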